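\documentclass{article}

\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1: }}
  {\hfill$\Box$\par\bigskip}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Cubical coloring --- measuring the scale by one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of \v S\'amal's theorem on the fractional cut-covering
number of the graphs $Q_{n/k}$, whose vertices are the binary words of
length~$n$, adjacent when they differ in at least $k$ places. The difficult
step is a bound on the number of $k$-sets that meet a given set in an odd
number of points. The proof used by \v S\'amal and the later short proof of
Brouwer, Cioab\u a, Ihringer, and McGinnis obtain this bound by induction.
We show that, once the points are suitably numbered, it follows from the
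reflection that solves the ballot problem. No induction, recurrence, or
estimate of binomial coefficients is needed.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple and have at least one edge. We write
$[n]=\{1,\dots,n\}$ and use $\sd$ for the symmetric difference. The \emph{cut}
$\delta(W)$ determined by a set $W$ of vertices consists of the edges with
exactly one end in~$W$.

An \emph{$N/K$-cover} of $G$ is a list of $N$ cuts, repetitions allowed, in
which each edge of $G$ occurs at least $K\ge1$ times. \v S\'amal~\cite{Samal}
studied the \emph{fractional cut-covering number}
$$
  x(G)=\inf\Bigl\{\frac NK \Bigm| \hbox{$G$ has an $N/K$-cover}\Bigr\}
$$
and the equivalent parameter $\chi_q(G)=2/(2-x(G))$, the \emph{cubical
chromatic number}.

For $1\le k\le n$ let $Q_{n/k}$ be the graph on all subsets of $[n]$ in which
$U$ and $V$ are adjacent when $|U\sd V|\ge k$. Covers can be viewed as
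homomorphisms to these graphs, so they form a scale for~$x$, as Kneser graphs
do for the fractional chromatic number. The main theorem
of~\cite{Samal} determines $x$ on this scale. In particular,
$x(Q_{n/k})=n/k$ when $k$ is even and $k\le n<2k$. We prove the full statement
below as Theorem~\ref{t:main}.

The proof in \cite{Samal} uses eigenvalues to reduce the theorem to a counting
inequality (Lemma~\ref{l:odd} below), which Engstr\"om, F\"arnqvist, Jonsson,
and Thapper~\cite{EFJT} established by induction. The same inequality is known
as a statement about Krawtchouk polynomials, or about the least eigenvalue of
distance graphs of the cube. Alon and Sudakov~\cite{AS} obtained it for fixed
$k/n$ and large~$n$, and Dumer and Kapralova~\cite[Corollary~10]{DK} in general;
for this history we follow Brouwer, Cioab\u a, Ihringer, and
McGinnis~\cite{BCIM}.

The shortest earlier proof known to us is that of~\cite[Theorem~1.2]{BCIM}. It
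is an induction on~$n$ by Pascal's rule, with two boundary cases. One of them,
$n=2k\pm1$, takes a second induction, which uses the three-term recurrence for
Krawtchouk polynomials, their symmetries, and an explicit comparison of their
values at $1$ and~$2$.

We replace all of this by one explicit pairing of $k$-sets. The pairing itself
is classical: it is the reflection at the first tie from the ballot problem.
It is usually named after Andr\'e; see Renault~\cite{Renault} for its history.
Our contribution is the observation that the ground set can be numbered so that
this reflection \emph{always changes the parity} of the intersection with the
given set. We have not found this observation in the literature. The reduction
to the counting inequality follows~\cite{Samal}. We prove every step, so no
cited result is needed to check the argument.

\section{Basic properties}

We begin with two standard facts. The first says that $x$ is monotone under
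homomorphisms.

\begin{lemma}[\cite{Samal}]\label{l:hom}
If there is a homomorphism $\varphi:G\to H$, then $x(G)\le x(H)$.
\end{lemma}

\begin{proof}
An edge $uv$ of $G$ lies in $\delta(\varphi^{-1}(W))$ exactly when the edge
$\varphi(u)\varphi(v)$ lies in $\delta(W)$. So every $N/K$-cover of $H$ pulls
back to an $N/K$-cover of~$G$.
\end{proof}

The second is the eigenvalue bound for maximum cut, written for the cube in
the usual Fourier form (see, e.g., \cite{ODonnell}).

\begin{lemma}\label{l:fourier}
Choose, uniformly and independently, a subset $U$ of $[n]$ and a $k$-element
subset $S$ of~$[n]$. Then $e=\{U,U\sd S\}$ is an edge of $Q_{n/k}$, and every
cut $X$ of $Q_{n/k}$ satisfies
$$
  \Pr[\,e\in X\,]\le\max_{T\subseteq[n]}\Pr\bigl[\,|S\cap T|\hbox{ is odd}\,\bigr].
$$
\end{lemma}

\begin{proof}
Let $X=\delta(W)$, and let $f$ be $1$ on $W$ and $-1$ elsewhere. The functions
$\psi_T(U)=(-1)^{|T\cap U|}$, for $T\subseteq[n]$, form an orthonormal basis
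with respect to the uniform measure. Thus $f=\sum_T c_T\psi_T$ with
$\sum_T c_T^2=1$. For a fixed $S$ we have $\psi_T(U\sd S)=\psi_T(U)\psi_T(S)$,
hence
$$
  \frac{f(U)-f(U\sd S)}2=\sum_{T:\ |S\cap T|\text{ odd}}c_T\,\psi_T(U).
$$
The square of the left side is the indicator of the event $e\in X$. Squaring,
and averaging first over $U$ and then over $S$, gives
$$
  \Pr[\,e\in X\,]=\sum_T c_T^2\,\Pr\bigl[\,|S\cap T|\hbox{ is odd}\,\bigr].
$$
A weighted average is at most the maximum, and the lemma follows.
\end{proof}

\section{Measuring the scale}

We can now state the result, which is Theorem~4.2 of~\cite{Samal}.

\begin{theorem}\label{t:main}
Suppose that $1\le k\le n\le 2k$.
\begin{enumerate}
\item For even $k$ and $n<2k$ we have $x(Q_{n/k})=\frac nk$.
\item For odd $k$ we have $x(Q_{n/k})=\frac{n+1}{k+1}$.
\end{enumerate}
\end{theorem}

The next lemma is the inequality of Engstr\"om et al.~\cite{EFJT}. Its proof is
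the new part of this note.

\begin{lemma}\label{l:odd}
Let $k$ be even, $k\le n<2k$, and $T\subseteq[n]$. Then at most
$\binom{n-1}{k-1}$ of the $k$-element sets $S\subseteq[n]$ have $|S\cap T|$ odd.
\end{lemma}

\begin{proof}
Put $t=|T|$. If $t=0$ or $t=n$, there is no such set, as $k$ is even. Otherwise
we renumber the points so that
$$
  T=\{2,\dots,t+1\}\ \hbox{ if $t$ is odd},\qquad
  T=\{2,\dots,t\}\cup\{n\}\ \hbox{ if $t$ is even}.
$$
For $0<m<n$ the size of $T\cap[m]$ is then $\min(m-1,t)$ or $\min(m-1,t-1)$,
respectively. Therefore
\begin{equation}\label{eq:prefix}
  \hbox{$|T\cap[m]|$ is odd for every even $m$ with $0<m<n$.}
\end{equation}

View a $k$-set $S$ as a walk from $0$ whose $i$-th step is $+1$ if $i\in S$ and
$-1$ if $i\notin S$. The walk ends at $2k-n>0$. If $1\notin S$, its first step
leads to $-1$, so it must return to~$0$. Let $m$ be the time of the first
return; $m$ is even and $0<m<n$. Reflect the first $m$ steps, that is, put
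$$
  S'=S\sd[m].
$$
Exactly half of $[m]$ lies in $S$, so $S'$ is again a $k$-set, and $1\in S'$.
The walk of $S'$ also first returns to $0$ at time~$m$, so $S'$ determines~$S$.
Thus the $k$-sets $S$ avoiding $1$ yield $\binom{n-1}{k}$ disjoint pairs
$\{S,S'\}$.

By~\eqref{eq:prefix}, the numbers $|S\cap T|$ and $|S'\cap T|$ have opposite
parity, so each pair contains a set whose intersection with $T$ is even. This
leaves at most $\binom nk-\binom{n-1}k=\binom{n-1}{k-1}$ sets with odd
intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k$ be even and $n<2k$. The $n$ cuts $\delta(\{U\mid i\in U\})$, for
$i\in[n]$, cover an edge $UV$ exactly $|U\sd V|\ge k$ times, so
$x(Q_{n/k})\le n/k$. Conversely, by Lemmas~\ref{l:fourier} and~\ref{l:odd}, each
cut contains the random edge $e$ with probability at most
$\binom{n-1}{k-1}/\binom nk=k/n$. Hence every $N/K$-cover $(X_1,\dots,X_N)$
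satisfies
$$
  K\le\sum_{i=1}^N\Pr[\,e\in X_i\,]\le N\cdot\frac kn ,
$$
that is, $N/K\ge n/k$. This proves part~1.

Let $k$ be odd. As in~\cite{Samal}, we use homomorphisms in both directions
between $Q_{n/k}$ and $Q_{(n+1)/(k+1)}$. Adding the point $n+1$ to every subset
of $[n]$ of odd size makes all distances $|U\sd V|$ even and decreases none of
them, so a distance at least $k$ becomes at least $k+1$. Deleting the point
$n+1$ from every subset of $[n+1]$ decreases distances by at most one. By
Lemma~\ref{l:hom}, the two graphs have the same value of~$x$. Since $k+1$ is
even and $k+1\le n+1<2(k+1)$, part~1 shows that this value is $(n+1)/(k+1)$.
\end{proof}

\section{Concluding Remarks}

\paragraph{Krawtchouk polynomials}
For $|T|=t$, the value of the binary Krawtchouk polynomial is
$K_k(t)=\sum_{|S|=k}(-1)^{|S\cap T|}$. In the proof of Lemma~\ref{l:odd}, the
parity of $k$ was used only for $t\in\{0,n\}$. So for $0<t<n$ and any $k$ with
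$n/2<k\le n$, the two members of each pair cancel in this sum. Counting the
unpaired sets gives
$$
  |K_k(t)|\le\binom nk-2\binom{n-1}k
          =\binom{n-1}{k-1}-\binom{n-1}{k}=|K_k(1)|.
$$
Replacing each $S$ by its complement shows that $|K_{n-k}(t)|=|K_k(t)|$. Thus
$|K_k(t)|\le|K_k(1)|$ holds whenever $0<t<n$ and $k\ne n/2$, which is the
two-sided bound of Dumer and Kapralova in the form
of~\cite[Theorem~1.2(i)]{BCIM}.

\paragraph{Why the bound is a ballot number}
The reflection is reversible, so the unpaired sets are exactly those whose walk
stays positive after time~$0$. This explains why
$|K_k(1)|=\frac{2k-n}{n}\binom nk$ is the answer to the ballot problem with $k$
votes against $n-k$. With $T$ numbered as above, each value $K_k(t)$ with
$0<t<n$ is a signed count of the same ballot sequences. For $t=1$ we have
$T=\{2\}$, and all signs agree, because a walk that stays positive begins with
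two steps up (here $n\ge2$).

\end{document}
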